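\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cK}{\mathcal{K}}

\title[A short proof of the honeycomb dispersive estimates]{A short proof of the dispersive estimates on a honeycomb lattice by separation of variables}
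\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Tadano and Yang proved that the frequency localized Schr\"odinger flow on a honeycomb lattice decays from $\ell^1$ to $\ell^\infty$ at the rate $|t|^{-1}$, $|t|^{-5/6}$ or $|t|^{-2/3}$, according to the frequency, and at the rate $|t|^{-5/6}$ near the Dirac points. We obtain all of these bounds from one short argument (Theorem \ref{thm: dispersion}). An auxiliary angle turns the phase into a sum of three cosines of independent variables, and the rate is found by counting how many of them can vanish together. The only oscillatory integrals that have to be estimated are one-dimensional. We also obtain the $\ell^1\to\ell^\infty$ bound for the flow itself, without diagonalization, and show that the rate at the Dirac points is optimal (Proposition \ref{prop: sharp}).
\end{abstract}

\maketitle

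\section{Introduction}

Since the work of Wallace \cite{Wallace}, electrons in graphene have been modeled by nearest-neighbor hopping on a honeycomb lattice. Two features of this model affect the spreading of waves. The curvature of its energy bands vanishes along certain curves, and the bands have conical points, through which all of those curves pass. In this note we show that both features can be handled at once by passing from the honeycomb lattice to the cubic lattice $\Z^3$, where the Schr\"odinger flow is a product of one-dimensional flows.

\subsection{The tight-binding model in lattice coordinates}
We use the model of \cite{HTY}. The period cells of the honeycomb are located at $n_1\mathbf{v}_1+n_2\mathbf{v}_2$, where $\mathbf{v}_1=(\frac{\sqrt3}{2},\frac12)$ and $\mathbf{v}_2=(\frac{\sqrt3}{2},-\frac12)$, and we label them by $\bn=(n_1,n_2)\in\Z^2$. Each cell has two sites, so a state is a function $\bu=(u_\bullet,u_\circ):\Z^2\to\mathbb{C}^2$. It evolves by $i\partial_t\bu=-\bD\bu$, where
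$$(\bD\bu)(\bn)=4\begin{bmatrix}u_\circ(\bn)+u_\circ(\bn-\mathbf{e}_1)+u_\circ(\bn-\mathbf{e}_2)-3u_\bullet(\bn)\\ u_\bullet(\bn)+u_\bullet(\bn+\mathbf{e}_1)+u_\bullet(\bn+\mathbf{e}_2)-3u_\circ(\bn)\end{bmatrix}.$$
Let $\T=\R/2\pi\Z$ and $\hat{\bu}(\bxi)=\sum_{\bn}\bu(\bn)e^{-i\bn\cdot\bxi}$ for $\bxi=(\xi_1,\xi_2)\in\T^2$. The frequency $\mathbf{k}$ of \cite{HTY} corresponds to $\bxi=(\mathbf{k}\cdot\mathbf{v}_1,\mathbf{k}\cdot\mathbf{v}_2)$. With the convention $\xi_0:=0$, we put
$$\boxed{\quad\omega(\bxi):=e^{i\xi_0}+e^{i\xi_1}+e^{i\xi_2}=\varphi(\bxi)e^{i\beta(\bxi)},\qquad \varphi:=|\omega|.\quad}$$
Three unit complex numbers have sum zero only when they form an equilateral triangle. Thus $\omega$ vanishes exactly at the two \textit{Dirac points} $\pm(\frac{2\pi}{3},-\frac{2\pi}{3})$, and elsewhere $\varphi$ and the $\T$-valued function $\beta$ are smooth. At a Dirac point, $\partial_{\xi_1}\omega=ie^{i\xi_1}$ and $\partial_{\xi_2}\omega=ie^{i\xi_2}$ are linearly independent over $\R$. Hence $\varphi$ is comparable to the distance to the Dirac points, and
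\begin{equation}\label{eq: integrable}
\varphi^{-s}\in L^1(\T^2)\quad\textup{for }s<2.
\end{equation}

The symbol of $\bD$ is $4(\mathbf{M}-3)$, where $\mathbf{M}=\big[\begin{smallmatrix}0&\bar\omega\\ \omega&0\end{smallmatrix}\big]$. The columns of the unitary matrix
$$\bO(\bxi)=\frac{1}{\sqrt2}\begin{bmatrix}1&e^{-i\beta(\bxi)}\\-e^{i\beta(\bxi)}&1\end{bmatrix}$$
are eigenvectors of $\mathbf{M}$ with eigenvalues $-\varphi$ and $\varphi$. Denoting a symbol and its Fourier multiplier by the same letter, we therefore have
\begin{equation}\label{eq: flow}
e^{it\bD}=e^{-12it}\,\bO\begin{bmatrix}e^{-4it\varphi}&0\\0&e^{4it\varphi}\end{bmatrix}\bO^*.
\end{equation}

\section{Main results}

On $\Z^d$, the decay of the Schr\"odinger flow follows by separating variables \cite{SK}. Lattice models without this product structure have usually required a study of each singularity of the phase; see \cite{Sch} for the wave equation, \cite{BG,CI} for the Klein--Gordon equation and \cite{GHJZ} for the triangular lattice. The honeycomb lattice was treated by Hong, Tadano and Yang \cite{HTY}, whose proof is the only earlier one that we know of. Our aim is to reprove their two main theorems with no such study.

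\subsection{Degenerate frequencies}
For $l=0,1,2$, let
\begin{equation}\label{eq: alpha}
\alpha_l(\bxi):=\operatorname{Re}\big(e^{i\xi_l}\overline{\omega(\bxi)}\big)=\varphi\cos(\xi_l-\beta),\qquad\textup{so that}\quad\alpha_0+\alpha_1+\alpha_2=\varphi^2.
\end{equation}
For $j=0,1,2,3$, let $\cK_j\subset\T^2$ be the set where exactly $j$ of these three functions vanish.

\begin{theorem}[Degenerate frequencies {\cite[Theorem 2.1]{HTY}}]\label{thm: hessian}
Away from the Dirac points,
\begin{equation}\label{eq: hessian}
\partial_{\xi_l}\partial_{\xi_{l'}}\varphi=\frac{\alpha_l\alpha_{l'}}{\varphi^3}-\delta_{ll'}\frac{\alpha_l}{\varphi}\quad(l,l'=1,2),\qquad\det\nabla^2\varphi=\frac{\alpha_0\alpha_1\alpha_2}{\varphi^4}.
\end{equation}
The set $\cK_3$ consists of the Dirac points, and $\cK_2=\{\pm(\frac\pi2,-\frac\pi2),\pm(\pi,\frac\pi2),\pm(\frac\pi2,\pi)\}$.
\end{theorem}

\begin{remark}
In \cite{HTY}, our $\alpha_0,\alpha_1,\alpha_2$ are called $\alpha_{12},\alpha_2,\alpha_1$. The substitution $\mathbf{k}=(\frac{\xi_1+\xi_2}{\sqrt3},\xi_1-\xi_2)$ turns \eqref{eq: hessian} and the sets $\cK_j$ into the formulae and the sets given there.
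\end{remark}

\subsection{Decay estimates}
For $\chi\in C^\infty(\T^2)$, let $P_\chi$ be the Fourier multiplier with symbol $\chi$. The bound for the first term in \eqref{eq: dispersion} below, with $\chi=1$ near $\bK$, is \cite[Theorem 2.3]{HTY}.

\begin{theorem}[Localized dispersion estimates]\label{thm: dispersion}
Let $(a_0,a_1,a_2,a_3)=(1,\frac56,\frac23,\frac56)$. Every $\bK\in\cK_j$ has a neighborhood $U$ such that, for each $\chi\in C_c^\infty(U)$,
\begin{equation}\label{eq: dispersion}
\|\bO^*e^{it\bD}\bO P_\chi\bu_0\|_{\ell^\infty}+\|e^{it\bD}P_\chi\bu_0\|_{\ell^\infty}\leq\frac{C_\chi}{(1+|t|)^{a_j}}\|\bu_0\|_{\ell^1}\quad\textup{for all }t\in\R.
\end{equation}
\end{theorem}

\begin{remark}[Idea of the proof]
Taking the real part of $e^{i\theta}\omega(\bxi)$ gives
\begin{equation}\label{eq: key}
\boxed{\quad\varphi(\bxi)\cos(\theta+\beta(\bxi))=\cos\theta_0+\cos\theta_1+\cos\theta_2,\qquad\theta_l:=\theta+\xi_l.\quad}
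\end{equation}
So $\varphi$ is the maximum over $\theta$ of the dispersion relation of $\Z^3$. Using stationary phase backwards, we replace $e^{it\varphi}$ by an integral over $\theta$, at the cost of a factor $(t\varphi)^{1/2}$. The new phase is smooth and separable. The conical singularity survives only in the amplitude, where the factor $\varphi^{1/2}$ makes it harmless. Each variable $\theta_l$ contributes $t^{-1/2}$, or $t^{-1/3}$ near a zero of $\cos\theta_l$. If at most $m$ of the cosines can vanish together, the result is $t^{-1+m/6}$.
\end{remark}

\begin{remark}[Relation to earlier work]
$(i)$ In \cite[Sections 5--7]{HTY}, the cases $j=1,2,3$ are proved separately, by Taylor expansion of the phase, construction of curves of stationary points and time-dependent decompositions. A second proof for $j=1,2$, given in \cite[Appendix D]{HTY}, uses the theorems of Varchenko and Karpushkin. None of these tools is needed here, and the proof of Theorem \ref{thm: dispersion} does not use \eqref{eq: hessian} either.\\
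$(ii)$ The closest method is that of You and Zhan \cite{YZ} for the wave equation on $\Z^d$; see also \cite{Chen,Cheng}. They too separate variables by means of one extra integration. Their phase is a function of $\sum_l\cos\xi_l$, they apply Fourier inversion in that quantity, and they leave the conical point to the estimates of \cite{Sch}. Our phase is not of that form, since $\varphi^2$ contains $\cos(\xi_1-\xi_2)$. Our extra variable is an angle, and it takes care of the conical points as well.\\
$(iii)$ The individual ingredients are classical. Averaging a sum of unit vectors over rotations underlies Kluyver's Bessel function formula for planar random walks \cite{Kluyver}, which is applied to the density of states of graphene in \cite{BBCKS}. Adding a non-degenerate variable to a phase is a standard device \cite[Section 3.1]{Hor}. Combining the van der Corput lemma with an absolutely convergent Fourier expansion of the amplitude is the idea of \cite[Lemma 5.1]{EKT}.
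\end{remark}

Sum \eqref{eq: dispersion} over a finite partition of unity and interpolate with the conservation of the $\ell^2$ norm. This gives the first inequality below. The second follows from \cite[Theorem 1.2]{KT}: a unitary group with $\ell^1\to\ell^\infty$ norm $O(|t|^{-a})$, $0<a<1$, maps $\ell^2$ to $L^q_t\ell^r$ when $r\geq 2$ and $\frac1q+\frac ar=\frac a2$.

\begin{corollary}[Global dispersion and Strichartz estimates]\label{cor: global}
Let $S(t)$ be either $e^{it\bD}$ or $\bO^*e^{it\bD}\bO$. For $2\leq r\leq\infty$ and $\frac3q+\frac2r=1$,
$$\|S(t)\bu_0\|_{\ell^r}\lesssim(1+|t|)^{-\frac43(\frac12-\frac1r)}\|\bu_0\|_{\ell^{r'}},\qquad\|S(t)\bu_0\|_{L^q_t(\R;\ell^r)}\lesssim\|\bu_0\|_{\ell^2}.$$
\end{corollary}

In \cite{HTY}, the operator $\bO$ is removed only for $r<\infty$. The optimality of $a_3$ is also left open there \cite[Remark 2.7]{HTY}, and we settle it by an argument that covers every $j$.

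\begin{proposition}[Optimality of the rates]\label{prop: sharp}
If $\chi\in C^\infty(\T^2)$ equals $1$ near a point $\bK\in\cK_j$, then $\|\bO^*e^{it\bD}\bO P_\chi\|_{\ell^1\to\ell^\infty}\gtrsim t^{-a_j}$ for $t\geq1$.
\end{proposition}

We do not revisit the direction-dependent refinement in \cite[Theorem 5.1]{HTY} or the nonlinear application in that paper.

\subsection{Notations}
We write $A\lesssim B$ or $A=O(B)$ for $|A|\leq CB$, where $C$ may depend on $\bK$ and on the cut-offs, but never on $t$ or on a lattice point. For a function $f$ on a torus, $\hat f$ denotes its sequence of Fourier coefficients.

\subsection{Organization of the paper}
Section \ref{sec: hessian} contains the proof of Theorem \ref{thm: hessian}. Theorem \ref{thm: dispersion} is proved in Sections \ref{sec: reduction} and \ref{sec: separation}, and Proposition \ref{prop: sharp} in Section \ref{sec: sharp}. Appendix \ref{sec: review} records the two textbook facts on oscillatory integrals that we use.

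\section{Degenerate frequencies: Proof of Theorem \ref{thm: hessian}}\label{sec: hessian}

Suppose that $\varphi\neq0$. For $l=1,2$, the real and imaginary parts of $e^{-i\beta}\partial_{\xi_l}\omega=ie^{i(\xi_l-\beta)}$ read
$$\partial_{\xi_l}\varphi=-\sin(\xi_l-\beta),\qquad\varphi\,\partial_{\xi_l}\beta=\cos(\xi_l-\beta)=\alpha_l/\varphi.$$
Differentiating the first identity and inserting the second gives the Hessian in \eqref{eq: hessian}. Its determinant is $\varphi^{-4}\alpha_1\alpha_2(\varphi^2-\alpha_1-\alpha_2)=\varphi^{-4}\alpha_0\alpha_1\alpha_2$.

By \eqref{eq: alpha}, all three $\alpha_l$ vanish if and only if $\varphi=0$. If $\varphi>0$, the three unit numbers $e^{i(\xi_l-\beta)}$ have the positive sum $\varphi$. Two of them are purely imaginary if and only if those two cancel and the third is $1$. The six orderings of $1,i,-i$ give the six points of $\cK_2$. \qed

\section{Reduction to an integral with separable phase}\label{sec: reduction}

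By \eqref{eq: flow}, the two operators in \eqref{eq: dispersion} are convolutions. The entries of their kernels are linear combinations, with bounded coefficients, of the integrals $\I_\mu(\pm4t,\bn)$, where
$$\I_\mu(t,\bn):=\int_{\T^2}e^{i(t\varphi(\bxi)+\bn\cdot\bxi)}e^{i\mu\beta(\bxi)}\chi(\bxi)\,d\bxi,\qquad\mu\in\{0,\pm1\}.$$
These integrals are bounded, and complex conjugation replaces $(t,\bn,\mu,\chi)$ by $(-t,-\bn,-\mu,\bar\chi)$. Set
$$(m_0,m_1,m_2,m_3):=(0,1,2,1),\qquad\textup{so that}\quad a_j=1-\frac{m_j}{6}.$$
Then Theorem \ref{thm: dispersion} is a consequence of the following statement.

\begin{theorem}[Kernel estimate]\label{thm: kernel}
Every $\bK\in\cK_j$ has a neighborhood $U$ such that, for $\chi\in C_c^\infty(U)$, $\mu\in\{0,\pm1\}$ and $t\geq1$,
$$\sup_{\bn\in\Z^2}|\I_\mu(t,\bn)|\lesssim t^{-1+m_j/6}.$$
\end{theorem}

We first introduce the auxiliary angle. Let $\psi\in C^\infty(\T)$ be supported in $(-1,1)$, with $\psi(0)=1$. Apply Proposition \ref{prop: stationary} with $s=t\varphi(\bxi)$, translate $\theta$ by $\beta(\bxi)$, and use \eqref{eq: key}. Uniformly in $t>0$ and $\bxi\notin\cK_3$, this gives
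$$e^{it\varphi}=c\,(t\varphi)^{1/2}\int_\T e^{it(\cos\theta_0+\cos\theta_1+\cos\theta_2)}\psi(\theta+\beta)\,d\theta+O\Big(\frac{1}{t\varphi}\Big).$$
By \eqref{eq: integrable}, the error is integrable in $\bxi$, even across the Dirac points. Therefore
\begin{equation}\label{eq: lifting}
\boxed{\quad\I_\mu(t,\bn)=c\,t^{1/2}\,\J(t,\bn)+O(t^{-1}),\quad}
\end{equation}
where
\begin{align}
\J(t,\bn)&:=\int_{\T^2}\int_{\T}e^{it(\cos\theta_0+\cos\theta_1+\cos\theta_2)}e^{i\bn\cdot\bxi}\,b(\theta,\bxi)\,d\theta\,d\bxi,\label{eq: J}\\
b(\theta,\bxi)&:=\chi(\bxi)\,\varphi(\bxi)^{1/2}e^{i\mu\beta(\bxi)}\psi(\theta+\beta(\bxi)),\notag
\end{align}
and $b:=0$ for $\bxi\in\cK_3$. It remains to choose $U$ and $\psi$ so that $|\J(t,\bn)|\lesssim t^{-3/2+m_j/6}$.

\section{Separation of variables: Proof of Theorem \ref{thm: kernel}}\label{sec: separation}

We need two properties of the amplitude $b$. The first is the only place where the position of $\bK$ matters.

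\begin{lemma}[Counting small cosines]\label{lem: count}
For $\bK\in\cK_j$, one can choose $U$, $\psi$ and $\eta\in(0,\frac12]$ with the following property. If $\chi\in C_c^\infty(U)$ and $b(\theta,\bxi)\neq0$, then $|\cos\theta_l|<\eta$ for at most $m_j$ indices $l\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
Let $j\leq2$, so that $\beta$ is continuous at $\bK$. Write $\theta_l=(\theta+\beta)+(\xi_l-\beta)$. If $U$ and the support of $\psi$ are small, then wherever $b\neq0$, the number $\cos\theta_l$ is as close as we wish to $\alpha_l(\bK)/\varphi(\bK)$, by \eqref{eq: alpha}. Exactly $j$ of these three values are zero. We take $\eta$ to be half the smallest modulus of the others.

Let $j=3$. For $l\neq l'$ we have $|\sin(\xi_l-\xi_{l'})|=\frac{\sqrt3}{2}$ at $\bK$. Hence, for $\bxi$ in a small neighborhood $U$ and for every $\theta$,
$$\tfrac12\leq|\sin(\theta_l-\theta_{l'})|\leq|\cos\theta_l|+|\cos\theta_{l'}|.$$
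Thus $\eta=\frac14$ works, with any $\psi$.
\end{proof}

\begin{lemma}[Fourier series of the amplitude]\label{lem: wiener}
We have $\sum_{(p,\bq)\in\Z\times\Z^2}|\hat b(p,\bq)|<\infty$.
\end{lemma}

\begin{proof}
We can write $b=\chi(\bxi)F(\theta,\omega(\bxi))$, where $F(\theta,w)$ is smooth on $\T\times(\mathbb{C}\setminus\{0\})$ and positively homogeneous of degree $\frac12$ in $w$. By the chain rule,
$$|\partial_\theta^k\partial_{\bxi}^\gamma b|\lesssim\varphi^{\frac12-|\gamma|}\qquad(k,|\gamma|\leq2,\ \bxi\notin\cK_3).$$
So $g:=(1-\partial_\theta^2)(1-\partial_{\xi_1}^2-\partial_{\xi_2}^2)b$ is $O(\varphi^{-3/2})$. By \eqref{eq: integrable}, it belongs to $L^{5/4}(\T^3)$, since $\frac32\cdot\frac54<2$. Integrate by parts outside the discs of radius $r$ around the Dirac points. The boundary terms are $O(r^{1/2})$ for fixed $(p,\bq)$, so letting $r\to0$ gives $\hat g(p,\bq)=(1+p^2)(1+|\bq|^2)\hat b(p,\bq)$. H\"older's inequality and the Hausdorff--Young inequality $\|\hat g\|_{\ell^5}\lesssim\|g\|_{L^{5/4}}$ now yield
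\[\|\hat b\|_{\ell^1}\leq\big\|(1+p^2)^{-1}(1+|\bq|^2)^{-1}\big\|_{\ell^{5/4}(\Z\times\Z^2)}\|\hat g\|_{\ell^5}<\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: kernel}]
Take $U$, $\psi$ and $\eta$ from Lemma \ref{lem: count}. Choose $\rho_0,\rho_1\in C^\infty(\T)$ with $\rho_0+\rho_1=1$, such that $\rho_0=0$ where $|\cos\theta|\leq\frac\eta2$ and $\rho_1=0$ where $|\cos\theta|\geq\eta$. Put
$$B_\sigma(t,\nu):=\int_\T e^{i(t\cos\theta+\nu\theta)}\rho_\sigma(\theta)\,d\theta,\qquad\sigma\in\{0,1\},\ \nu\in\Z.$$
On the two arcs where $|\cos\theta|\geq\frac\eta2$, the second derivative of $t\cos\theta+\nu\theta$ has modulus at least $\frac{\eta t}{2}$. On the two arcs where $|\cos\theta|\leq\eta$, the third derivative has modulus at least $\frac t2$. By Proposition \ref{prop: vdC},
\begin{equation}\label{eq: 1D}
\sup_{\nu\in\Z}|B_\sigma(t,\nu)|\lesssim t^{-\frac12+\frac\sigma6}.
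\end{equation}

Expand $1=\prod_{l=0}^2(\rho_0(\theta_l)+\rho_1(\theta_l))$. By Lemma \ref{lem: count}, the terms with more than $m_j$ factors $\rho_1$ vanish wherever $b\neq0$. We insert the remaining terms in \eqref{eq: J}, and then replace $b$ by its Fourier series, as Lemma \ref{lem: wiener} permits. The map $(\theta,\bxi)\mapsto(\theta_0,\theta_1,\theta_2)$ is a measure-preserving bijection of $\T^3$, and
$$p\theta+(\bn+\bq)\cdot\bxi=\nu_0\theta_0+\nu_1\theta_1+\nu_2\theta_2,\quad\textup{where }(\nu_1,\nu_2)=\bn+\bq,\ \ \nu_0=p-\nu_1-\nu_2.$$
Hence every term splits into a product:
$$\J(t,\bn)=\sum_{p,\bq}\hat b(p,\bq)\sum_{\substack{\sigma_0,\sigma_1,\sigma_2\in\{0,1\}\\ \sigma_0+\sigma_1+\sigma_2\leq m_j}}B_{\sigma_0}(t,\nu_0)B_{\sigma_1}(t,\nu_1)B_{\sigma_2}(t,\nu_2).$$
Since $b$ depends on neither $t$ nor $\bn$, \eqref{eq: 1D} gives $|\J(t,\bn)|\lesssim t^{-3/2+m_j/6}$ for $t\geq1$. In view of \eqref{eq: lifting}, this proves Theorem \ref{thm: kernel}, and with it Theorem \ref{thm: dispersion}.
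\end{proof}

\begin{remark}
Once $U$ is fixed, the constant depends on $\chi$ only through $\|\chi\|_{C^2}$. Take $U$ to be a small disc, viewed in $\R^2$, and replace $\chi$ by $e^{i\by\cdot\bxi}\chi$ with $\by\in[0,1]^2$. Then the estimate holds uniformly for all $\bn\in\R^2$, which is the form stated in \cite[Theorem 4.1]{HTY}.
\end{remark}

\section{Optimality: Proof of Proposition \ref{prop: sharp}}\label{sec: sharp}

It suffices to show that $\sup_{\bn}|\I_0(t,\bn)|\gtrsim t^{-a_j}$ for $t\geq1$. If $\bK$ is a Dirac point, then $\nabla\alpha_0=-(\sin\xi_1,\sin\xi_2)$ is nonzero at $\bK$, so $\{\alpha_0=0\}$ is locally a curve through $\bK$. As $\cK_2\cup\cK_3$ is finite, $\chi$ also equals $1$ near some point of $\cK_1$. Since $a_3=a_1$, we may assume that $j\leq2$.

We use a standard Knapp example, as in \cite[Section 5]{YZ}. By \eqref{eq: hessian}, the kernel of $\nabla^2\varphi(\bK)$ has dimension at least $j$; for $j=2$, recall from Section \ref{sec: hessian} that $\varphi=1$ and the $\alpha_l$ are $1,0,0$ in some order. Let $R$ be an orthogonal matrix whose first $j$ columns lie in this kernel. Set $L=\delta R\operatorname{diag}(r_1,r_2)$, where $r_l=t^{-1/3}$ for $l\leq j$ and $r_l=t^{-1/2}$ otherwise. Then $|\det L|=\delta^2t^{-a_j}$. By Taylor's theorem, we can fix $\delta\in(0,1)$ so small that, for $|\by|\leq1$ and $t\geq1$,
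$$\chi(\bK+L\by)=1\quad\textup{and}\quad t\,|\varphi(\bK+L\by)-\varphi(\bK)-\nabla\varphi(\bK)\cdot L\by|\leq1.$$
Let $\zeta\geq0$ be a nonzero smooth function supported in the unit disc. Define $f\in C^\infty(\T^2)$, supported near $\bK$, by $f(\bK+L\by)=e^{-it\nabla\varphi(\bK)\cdot L\by}\zeta(\by)$. Then
$$|\hat f(\bn)|\lesssim|\det L|\,\big(1+|L^{\textup{T}}(\bn+t\nabla\varphi(\bK))|\big)^{-3}.$$
Since $\|L\|\leq1$, comparison of the sum with an integral gives $\|\hat f\|_{\ell^1}\lesssim1$. The argument of $e^{it\varphi}f$ stays within $1$ of $t\varphi(\bK)$ wherever $f\neq0$, so
$$t^{-a_j}\lesssim\bigg|\int_{\T^2}e^{it\varphi}\chi f\,d\bxi\bigg|=\bigg|\sum_{\bn}\hat f(\bn)\,\I_0(t,\bn)\bigg|\lesssim\sup_{\bn}|\I_0(t,\bn)|,$$
as required. \qed

\appendix

\section{Two one-dimensional estimates}\label{sec: review}

\begin{proposition}[Van der Corput {\cite[p.~334]{Stein}}]\label{prop: vdC}
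Let $\Phi$ and $\rho$ be smooth on a compact interval $J$. If $\Phi$ is real-valued and $|\Phi^{(k)}|\geq\lambda>0$ on $J$ for some $k\geq2$, then
$$\bigg|\int_Je^{i\Phi}\rho\,d\theta\bigg|\leq C_k\lambda^{-1/k}\big(\|\rho\|_{L^\infty(J)}+\|\rho'\|_{L^1(J)}\big),$$
where $C_k$ depends only on $k$.
\end{proposition}

\begin{proposition}[Stationary phase]\label{prop: stationary}
Let $\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$, and let $c=e^{i\pi/4}/\sqrt{2\pi}$. Then, for all $s>0$,
$$\bigg|e^{is}-c\,s^{1/2}\int e^{is\cos\theta}\psi(\theta)\,d\theta\bigg|\leq\frac{C_\psi}{s}.$$
\end{proposition}

\begin{proof}
The substitution $u=2\sin\frac\theta2$ turns the integral into $e^{is}\int e^{-isu^2/2}G(u)\,du$, where $G\in C_c^\infty(\R)$ and $G(0)=1$. Write $G(u)=\int e^{iuy}h(y)\,dy$, so that $h$ is a Schwartz function with $\int h=1$. By the formula for the Fourier transform of a complex Gaussian,
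$$c\,s^{1/2}\int e^{-isu^2/2}G(u)\,du=\int e^{iy^2/(2s)}h(y)\,dy.$$
The right side differs from $1$ by at most $\frac{1}{2s}\int y^2|h(y)|\,dy$.
\end{proof}

\end{document}
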